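\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=80pt,vmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
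\newcommand{\mK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ver}{\mathsf{Ver}}

\begin{document}
\title{A dichotomy for local abelian envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every endomorphism is algebraic in a tensor category with an effective universal property. For a computable rigid monoidal category we obtain a dichotomy. Either all endomorphisms in all local abelian envelopes are algebraic, or an open set of envelopes is computably parametrised by the completions of Peano arithmetic and contains no limit of Hom-finite tensor categories. In every positive characteristic, the oriented and unoriented Brauer categories are of the second kind. The classification problem for the abelian versions of Deligne's categories $\Rep\,GL_t$ and $\Rep\,O_t$ is therefore undecidable, and we show that it remains so for the pre-Tannakian versions.
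\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Local abelian envelopes}
Let $\ba$ be a rigid monoidal category over a field $k$. Coulembier showed in \cite{Co2} that the faithful monoidal functors from $\ba$ to tensor categories fall into classes, labelled by a set $\HK(\ba)$ of homological kernels, and that each class $\gamma$ contains a universal functor $\ba\to\bT_\gamma$. The $\bT_\gamma$ are the \emph{local abelian envelopes} of $\ba$. This leaves two problems. The first is to find which finiteness properties the $\bT_\gamma$ have. The second is to determine $\HK(\ba)$.

The basic instance of the second problem is the oriented Brauer category $\OB_k(\delta)$, the free rigid symmetric category on an object of dimension $\delta$. Its local abelian envelopes are the abelian versions of Deligne's category $\Rep\,GL_\delta$ from \cite{De2}. In characteristic zero there is exactly one, by \cite{EHS}, see also \cite{Co1}. In characteristic $p$, with $\delta\in\mF_p$, it is proved in \cite[Theorem~6.2.1]{Co2} that $\HK(\OB_k(\delta))$ surjects onto $\mZ_p$, and onto $\mZ_p\times\{0,1\}$ if $p>2$. The higher Verlinde categories of \cite{BEO,Co1} supply many further general linear groups. The first complete determination of a set $\HK(\ba)$ with more than one element was achieved recently in \cite{CS}, for the second Delannoy category.

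We prove a general finiteness theorem for the first problem. We also show that the second problem has, in a precise sense, no solution for $\OB_k(\delta)$ in positive characteristic. Both results come from one construction.

\subsection*{Algebraic tensor categories}
As in \cite{Co2}, tensor categories are abelian and rigid, but they need not be braided or have finite length. We call one \emph{algebraic} if every endomorphism is a root of a non-zero polynomial over the field $\End(\unit)$. We call it \emph{approximable} if it admits a tensor functor to an ultraproduct of algebraic tensor categories. Hom-finite tensor categories are algebraic, and everything obtained from them by ultraproducts and subcategories is approximable.

A homological kernel lists the pairs of morphisms $(g,h)$ in $\ba$ for which the image of $h$ vanishes on the kernel of the image of $g$. A \emph{condition} is a finite Boolean combination of such statements. The conditions define the closed and open subsets of a profinite topology on $\HK(\ba)$, compare \cite{BK,Ka}.

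We say that $\ba$ is \emph{computable} if its operations can be carried out by an algorithm, see~\ref{DefComp}. This is the case for the usual diagram categories with computable parameters. An \emph{effective class} of tensor categories is one defined by a computably enumerable list of first-order axioms. For instance, one can ask for finitely many objects and morphisms, subject to relations and exactness requirements.

\subsection*{Main results}

\begin{thmA}\label{ThmA}\leavevmode
\begin{enumerate}
\item If a tensor category admits a tensor functor to every member of a non-empty effective class, then it is algebraic. In particular, every computable tensor category is algebraic.
\item Let $k$ be finite, or uncountable and algebraically closed, and let $\ba$ be obtained from a computable rigid monoidal category by extending scalars to $k$. If $\ba$ has a weak abelian envelope, then that envelope is algebraic.
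\end{enumerate}
\end{thmA}

One cannot replace `algebraic' with `Hom-finite', see Example~\ref{ExSharp}. Denote by $S(\PA)$ the space of complete consistent extensions of Peano arithmetic. It is a Cantor set without computable points.

\begin{thmA}\label{ThmB}
For a computable rigid monoidal category $\ba$, exactly one of the following holds.
\begin{enumerate}
\item[(I)] Every local abelian envelope of $\ba$ is algebraic.
\item[(II)] There is a closed and open subset $\Omega\subset\HK(\ba)$, computably homeomorphic to $S(\PA)$, such that $\bT_\gamma$ is not approximable for any $\gamma\in\Omega$.
\end{enumerate}
\end{thmA}

In case (II), listing the envelopes includes listing the completions of arithmetic, and no algorithm decides whether a condition can be satisfied. One might expect that this requires a complicated $\ba$. In positive characteristic, a single object without any structure is enough.

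\begin{thmA}\label{ThmC}
Let $k$ be a computable field of characteristic $p>0$, for instance $\mF_p$ or $\overline{\mF}_p$, and take $\delta\in\mF_p$. Let $\ba$ be the oriented Brauer category $\OB_k(\delta)$ or the Brauer category $\Br_k(\delta)$.
\begin{enumerate}
\item The category $\ba$ belongs to case \textup{(II)}.
\item No algorithm decides whether a given condition is satisfied by some pre-Tannakian local abelian envelope of $\ba$. The set of conditions satisfied by all such envelopes is not even computably enumerable.
\end{enumerate}
\end{thmA}

In particular, these Hom-finite categories have local abelian envelopes with infinite-dimensional morphism spaces, and the pre-Tannakian envelopes are not dense in $\HK(\ba)$. Symmetric tensor categories which are not approximable exist in characteristic zero too, see Corollary~\ref{CorNonApp}.

The construction behind these results turns a transcendental endomorphism into a counter, with tests for being zero and for being non-zero. Tensor powers then give several independent counters, and hence a universal computer. Counter machines have long been used to obtain undecidability in algebra, see \cite{KS}. The difference here is that we cannot design the ambient structure: the simulation must work for every endomorphism in every tensor category. Given the simulation, Theorem~\ref{ThmA} follows the pattern of Tennenbaum's theorem \cite{Te}, and the failure of approximation uses an argument going back to McKinsey \cite{Mc}. Theorem~\ref{ThmC} also relies on maximal nilpotence of $\Ver_{p^3}$, proved in \cite{CEO,CFNO}. The idea of recovering an object from the symmetric group actions on its tensor powers is inspired by the higher Frobenius functors of \cite{CF}.

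\subsection*{Organisation of the paper}
Section~\ref{SecPrel} collects the background. Part~\ref{Part1} concerns arbitrary tensor categories. We construct the simulation in Section~\ref{SecCount} and deduce Theorem~\ref{ThmA}(1) in Section~\ref{SecEff}. Part~\ref{Part2} concerns local abelian envelopes. Theorems~\ref{ThmB} and~\ref{ThmA}(2) are proved in Section~\ref{SecDich}, and Theorem~\ref{ThmC} in Section~\ref{SecBrauer}.

\section{Preliminaries}\label{SecPrel}

\subsection{Tensor categories}

\subsubsection{}\label{Basics}
A \textbf{rigid monoidal category over $k$} is an essentially small additive $k$-linear monoidal category with bilinear tensor product, with left and right duals, and with $\End(\unit)=k$. If it is abelian, it is a \textbf{tensor category}, with \textbf{scalars} $k$. A \textbf{tensor functor} is an exact monoidal functor between tensor categories. It may enlarge the scalars. A symmetric tensor category in which all objects have finite length is \textbf{pre-Tannakian}.

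In a tensor category, the tensor product and the duality are exact and $\unit$ is simple, see \cite[\S1]{CEOP}. So $\unit\to X\otimes X^\ast$ is a monomorphism for $X\ne0$. It follows that tensor products of non-zero morphisms are non-zero and that tensor functors are faithful. In particular, tensor functors preserve and reflect inclusions between subobjects.

\subsubsection{}\label{Degree}
Let $K$ be the field of scalars. Since $\unit$ is simple, morphisms $v_1,\dots,v_n:\unit\to W$ are linearly independent if and only if $\unit^n\to W$ is a monomorphism. For $f\in\End(X)$ we set $\deg f=\dim_KK[f]$. We call $f$ \textbf{algebraic} if $\deg f<\infty$ and \textbf{transcendental} otherwise. Taking $W=X\otimes X^\ast$ shows that tensor functors preserve degrees, and that tensor categories of finite length are Hom-finite, hence algebraic.

\subsection{Homological kernels}

\subsubsection{}
Let $\ba$ be a rigid monoidal category over $k$. A \textbf{realisation} of $\ba$ is a faithful $k$-linear monoidal functor $\theta$ to a tensor category over some extension of $k$. A \textbf{test} is a pair of morphisms $g:A\to B$ and $h:A\to\unit$ in $\ba$. We say that $\theta$ passes it if $\theta(h)$ vanishes on $\ker\theta(g)$. The \textbf{homological kernel} of $\theta$ is the set of tests it passes. This is equivalent to the definition in \cite[4.3.1]{Co2}. A \textbf{condition} is a finite Boolean combination of tests.

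We write $\HK(\ba)$ for the set of homological kernels of realisations, and $\HK_0(\ba)$ for the subset coming from tensor categories with scalars $k$. Then $\ba$ has a weak abelian envelope if and only if $\HK_0(\ba)$ has one element, see \cite[Theorem~A]{Co2}.

\begin{theorem}[Coulembier]\label{ThmCo}
For each $\gamma\in\HK(\ba)$ there is a realisation $\theta_\gamma:\ba\to\bT_\gamma$ of homological kernel $\gamma$ with the following properties.
\begin{enumerate}
\item Every realisation of homological kernel $\gamma$ is isomorphic to $F\circ\theta_\gamma$ for an essentially unique tensor functor $F$.
\item Every object of $\bT_\gamma$ is a subquotient of some $\theta_\gamma(A)$. Every subobject of $\theta_\gamma(A)$ is the image of $\ker\theta_\gamma(g)$ under $\theta_\gamma(h)$, for some $g:B\to C$ and $h:B\to A$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem~5.2.2]{Co2}. Part (2) follows from \cite[Theorem~5.3.1]{Co2}. Indeed, by property (G$'$) there, every object is a quotient of some $\ker\theta_\gamma(g_0)$. For a subobject of $\theta_\gamma(A)$, one applies (F$'$) to the resulting morphism $\ker\theta_\gamma(g_0)\to\ker\theta_\gamma(A\to0)$.

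We call $\bT_\gamma$ the \textbf{envelope} of any realisation of homological kernel $\gamma$. If $\ba$ is symmetric, then so are $\bT_\gamma$ and $\theta_\gamma$, see \cite[5.4.1]{Co2}.

\subsection{Notions from logic}
We refer to \cite{Ho} for model theory and to \cite{Ro} for computability. We abbreviate `computably enumerable' to c.e.

\subsubsection{}
A small tensor category is a structure with two sorts, objects and morphisms, and its axioms are first-order. The same holds for symmetric tensor categories. By \L o\'s's theorem, both classes are closed under ultraproducts. Direct sums, kernels, cokernels and duals are characterised up to isomorphism by first-order formulas.

An \textbf{effective theory} is a c.e.\ set $\mT$ of first-order sentences which includes the axioms of a tensor category. The language may contain a computable list of additional symbols. By the completeness theorem, the consequences of $\mT$ form a c.e.\ set. An \textbf{effective class} consists of the tensor categories underlying the models of an effective theory.

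\begin{definition}\label{DefComp}
A rigid monoidal category $\ba$ over a computable field $k$ is \textbf{computable} if its objects and morphisms are identified with decidable subsets of $\mN$, in such a way that all operations of a $k$-linear monoidal category are computable and linear dependence of finite families of morphisms is decidable.
\end{definition}

For such $\ba$, the realisations are the models of an effective theory $\mT(\ba)$. Its language has constants for the objects $\theta(A)$, the morphisms $\theta(g)$ and the structure isomorphisms of $\theta$. Its axioms state that these form an additive monoidal functor and that $\theta(g)\ne0$ for all $g\ne0$. Such a functor embeds $k$ in the scalars and is $k$-linear.

\subsubsection{}\label{OTT}
We use the omitting types theorem in the following form. Let $\mT$ be a consistent theory in a countable language and let $\Sigma(x)$ be a set of formulas which is realised in every model of $\mT$. Then there is a formula $\psi(x)$, consistent with $\mT$, such that $\mT$ proves $\forall x(\psi\to\sigma)$ for all $\sigma\in\Sigma$.

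\subsubsection{}\label{PK}
Two disjoint subsets of $\mN$ are \textbf{effectively inseparable} if an algorithm, given disjoint c.e.\ supersets of them, finds a number in neither superset. No decidable set separates such a pair. If a computable function maps the two sets into two disjoint sets, then the latter are effectively inseparable as well.

A Boolean algebra is c.e.\ if its elements are numbered, possibly with repetitions, so that the operations are computable and equality is c.e. It is effectively inseparable if the set of numbers for $0$ and the set of numbers for $1$ are. The algebra of sentences of arithmetic modulo provable equivalence in $\PA$ is an example. By the theorem of Pour-El and Kripke \cite{PK}, see also \cite{Ni}, \emph{any two effectively inseparable c.e.\ Boolean algebras are computably isomorphic}. A \textbf{computable homeomorphism} is the map of Stone spaces induced by a computable isomorphism.

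\part{Transcendental endomorphisms}\label{Part1}

\section{Counter machines in tensor categories}\label{SecCount}
Throughout this section, $f$ is an endomorphism of an object $X$ in a tensor category $\bT$ with scalars $K$.

\subsection{Machines}

\subsubsection{}
We consider four partial injections from $\mN=\{0,1,2,\dots\}$ to itself:
$$\mathsf{inc}:i\mapsto i+1,\qquad \mathsf{dec}:i+1\mapsto i,\qquad \mathsf{zero}:0\mapsto0,\qquad\mathsf{idle}:i\mapsto i.$$
A \textbf{machine} $\fm$ with $r$ counters has a finite set $\cQ$ of states, including three distinct states $q_0$, $q_{\rm acc}$, $q_{\rm rej}$, and a finite set of transitions $\tau=(q;\sigma_1,\dots,\sigma_r;q')$. Here $q,q'\in\cQ$ and each $\sigma_j$ is one of the four partial injections. A \textbf{configuration} is an element of $\cQ\times\mN^r$. The transition $\tau$ gives an edge from $(q;i_1,\dots,i_r)$ to $(q';\sigma_1(i_1),\dots,\sigma_r(i_r))$ whenever the latter is defined.

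We require that at most one edge leaves each configuration, and that none leaves a configuration in state $q_{\rm acc}$ or $q_{\rm rej}$. We also require $\sigma_r=\mathsf{inc}$ in all transitions, so that the last counter is a clock. The machine \textbf{accepts}, or \textbf{rejects}, if the path starting from $c_0=(q_0;0,\dots,0)$ reaches state $q_{\rm acc}$, or $q_{\rm rej}$.

Denote the sets of accepting and rejecting machines by $\Acc$ and $\Rej$. Turing machines can be translated effectively into counter machines \cite{Mi}, and adding a clock does not change the outcome. Hence $\Acc$ and $\Rej$ are effectively inseparable c.e.\ sets. In particular, the complement of $\Acc$ is not c.e.

\begin{theorem}\label{ThmSim}
To every machine $\fm$ one can associate a subobject $H_\fm(f)\subset\unit$ with the following properties.
\begin{enumerate}
\item It is preserved by tensor functors. The statement $H_\fm(f)\ne0$ is expressed by a first-order formula $\phi_\fm(f)$, which can be computed from $\fm$ and does not depend on $\bT$.
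\item If $\fm$ accepts in fewer than $\deg f$ steps, then $H_\fm(f)=\unit$.
\item If $\fm$ rejects, then $H_\fm(f)=0$.
\item If $\fm$ does not accept and $f$ is algebraic, then $H_\fm(f)=0$.
\end{enumerate}
\end{theorem}

The theorem says nothing when $f$ is transcendental and $\fm$ runs forever. That case will produce the categories which are not approximable. The proof takes up the rest of this section.

\subsection{The counter of an endomorphism}

\subsubsection{}
We first pass to an automorphism. The matrix $f_1=\left(\begin{smallmatrix}f&-1\\1&0\end{smallmatrix}\right)$ is an automorphism of $X\oplus X$ with $f_1+f_1^{-1}=f\oplus f$. Set $\tilde X=X\oplus X\oplus\unit$, $\tilde f=f_1\oplus\id$ and $d=\deg\tilde f\ge1$. Then $d\ge\deg f$, and $d$ is finite if and only if $f$ is algebraic.

Let $W=\tilde X\otimes\tilde X^\ast$, with the automorphism $\xi=\tilde f\otimes\id$ and the coevaluation $v:\unit\to W$. A polynomial in $\xi$ annihilates $v$ if and only if it vanishes at $\tilde f$. So for $n<d$ the morphisms
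\begin{equation}\label{Indep}
v,\ \xi^{-1}v,\ \dots,\ \xi^{-n}v
\end{equation}
are linearly independent.

Each $w:\unit\to W$ has a dual $w^\ast:W^\ast\to\unit$. The automorphism $\eta=(\xi^{-1})^\ast$ of $W^\ast$ satisfies $w^\ast\eta=(\xi^{-1}w)^\ast$.

\begin{definition}
The \textbf{counter} of $f$ consists of the objects
$$Y=W\otimes W^\ast,\qquad R=W\otimes\ker\big((\xi^{-1}v)^\ast\big),\qquad O=W^\ast,$$
the inclusion $s:R\to Y$, and the morphisms
$$t=(\xi\otimes\eta)s:R\to Y,\qquad z=v\otimes\id:O\to Y,\qquad\varepsilon=v^\ast:O\to\unit.$$
\end{definition}

We think of $Y$ as the values of the counter, of $R$ as the steps $i\mapsto i+1$ with source $s$ and target $t$, and of $O$ as the value zero. These objects will contain much more than a copy of $\mN$. The next two lemmata show that an initial segment of $\mN$ maps into the counter and that the counter maps back to it.

\begin{lemma}\label{LemVec}
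For $n<d$ there are an object $N$ and morphisms $o:N\to O$, $y_0,\dots,y_n:N\to Y$ and $r_0,\dots,r_{n-1}:N\to R$ with
$$\varepsilon o\ne0,\qquad zo=y_0,\qquad sr_i=y_i,\qquad tr_i=y_{i+1}.$$
\end{lemma}
\begin{proof}
Let $o:N\hookrightarrow W^\ast$ be the intersection of the kernels of $(\xi^{-j}v)^\ast$ for $1\le j\le n$. The morphisms \eqref{Indep} give a monomorphism $\unit^{n+1}\to W$, whose dual is an epimorphism. Hence $\varepsilon o\ne0$.

Set $y_i=\xi^iv\otimes\eta^io$, so that $y_0=zo$. For $i<n$ we have $(\xi^{-1}v)^\ast\eta^io=(\xi^{-i-1}v)^\ast o=0$. Therefore $y_i=sr_i$ for some $r_i$, and $tr_i=(\xi\otimes\eta)y_i=y_{i+1}$.
\end{proof}

\begin{lemma}\label{LemFun}
Let $J=\mN$ if $d<\infty$, and let $J=\{0,\dots,n\}$ for an arbitrary $n$ if $d=\infty$. There are a monomorphism $u:\unit\to I$ and morphisms $e_i:Y\to I$ for $i\in J$, only finitely many of which are non-zero, such that
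$$e_0z=u\varepsilon,\qquad e_0t=0,\qquad\mbox{and}\qquad e_iz=0,\quad e_it=e_{i-1}s\quad\mbox{for }0\ne i\in J.$$
\end{lemma}
\begin{proof}
If $d<\infty$, set $n=d-1$, let $x^d+a_1x^{d-1}+\dots+a_d$ be the minimal polynomial of $\tilde f$, and set $a_i=0$ for $i>d$. If $d=\infty$, set $a_i=0$ for all $i$. Define
$$w_0=v,\qquad w_i=\xi w_{i-1}+a_iv.$$
If $d<\infty$, then $w_i=0$ for all $i\ge d$.

Let $\mu:W\to I$ be the quotient by the images of $\xi^{-1}v,\dots,\xi^{-n}v$. By independence of \eqref{Indep}, the morphism $u=\mu v$ is non-zero, hence a monomorphism. We set
$$e_i=\mu\xi^{-i}\otimes w_i^\ast.$$
Then $e_iz=\mu\xi^{-i}v\otimes w_i^\ast$. This equals $u\varepsilon$ for $i=0$ and vanishes for $1\le i\le n$. The only other indices in $J$ are $i\ge d$, and for those $e_i=0$.

Next, $e_it=\big(\mu\xi^{1-i}\otimes(\xi^{-1}w_i)^\ast\big)s$, and $\id\otimes(\xi^{-1}v)^\ast$ vanishes on $R$. This gives $e_0t=0$. For $i>0$ it gives $e_it=e_{i-1}s$, because $\xi^{-1}w_i=w_{i-1}+a_i\xi^{-1}v$.
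\end{proof}

\subsection{The linear system of a machine}

\subsubsection{}
To each of the four partial injections $\sigma$ we attach an object $E_\sigma$ with two morphisms $s_\sigma,t_\sigma:E_\sigma\to Y$:
$$\begin{array}{c|cccc}
\sigma&\mathsf{inc}&\mathsf{dec}&\mathsf{zero}&\mathsf{idle}\\\hline
(E_\sigma,s_\sigma,t_\sigma)&(R,s,t)&(R,t,s)&(O,z,z)&(Y,\id,\id).
\end{array}$$
For a transition $\tau=(q;\sigma_1,\dots,\sigma_r;q')$, we let $E_\tau=E_{\sigma_1}\otimes\dots\otimes E_{\sigma_r}$, and we let $s_\tau,t_\tau:E_\tau\to Y^{\otimes r}$ be the corresponding tensor products of morphisms. Write $\iota_q$ for the inclusion of the $q$-th summand in $\bigoplus_{q\in\cQ}Y^{\otimes r}$. We define
$$\partial:\;O^{\otimes r}\oplus\bigoplus_\tau E_\tau\;\to\;\bigoplus_{q\in\cQ}Y^{\otimes r}$$
as $\iota_{q_0}z^{\otimes r}$ on $O^{\otimes r}$ and as $\iota_{q'}t_\tau-\iota_qs_\tau$ on $E_\tau$. Let $\chi$ be the morphism from the source of $\partial$ to $\unit$ which is $\varepsilon^{\otimes r}$ on $O^{\otimes r}$ and zero on each $E_\tau$.

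\begin{definition}
We set $H_\fm(f)=\chi\big(\partial^{-1}(\operatorname{im}\iota_{q_{\rm acc}})\big)\subset\unit$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{ThmSim}]
The subobject $H_\fm(f)$ is obtained from $f$ by an explicit finite sequence of direct sums, tensor products, duals, kernels and images. This proves (1).

For (2), let $c_0,\dots,c_n$ be the accepting path, with $n<\deg f\le d$. All counter values on the path are at most $n$, so we can use Lemma~\ref{LemVec}. For a configuration $c=(q;i_1,\dots,i_r)$ on the path, set
$$y(c)=\iota_q(y_{i_1}\otimes\dots\otimes y_{i_r}).$$
If $\sigma(i)=j$ with $i,j\le n$, then there is a morphism $N\to E_\sigma$ whose composites with $s_\sigma$ and $t_\sigma$ are $y_i$ and $y_j$. In the four cases, it is $r_i$, $r_j$, $o$ and $y_i$. By taking tensor products, the edge from $c_{l-1}$ to $c_l$ gives a morphism $b_l$ from $N^{\otimes r}$ to the relevant $E_\tau$, with $\partial b_l=y(c_l)-y(c_{l-1})$. For $b=o^{\otimes r}+\sum_lb_l$ we get $\partial b=y(c_n)$, which factors through $\iota_{q_{\rm acc}}$. Since $\chi b=(\varepsilon o)^{\otimes r}\ne0$, we find $H_\fm(f)=\unit$.

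We prove (3) and (4) together. Let $\Delta$ be the connected component of $c_0$ in the graph of configurations, ignoring the direction of edges. Since at most one edge leaves each vertex, $\Delta$ consists of the configurations whose forward path meets that of $c_0$. As $\fm$ does not accept, $\Delta$ contains no configuration in state $q_{\rm acc}$.

We choose $J$ as in Lemma~\ref{LemFun} so that all counter values in $\Delta$ belong to $J$. If $f$ is algebraic, we have $J=\mN$. Otherwise $\fm$ rejects, say after $l$ steps. Then every configuration in $\Delta$ leads to the final configuration, and it does so in at most $l$ steps because of the clock. So we can take $J=\{0,\dots,2l\}$.

Define $e:\bigoplus_qY^{\otimes r}\to I^{\otimes r}$ by the finite sums
$$e\,\iota_q=\sum_{(q;i_1,\dots,i_r)\in\Delta}e_{i_1}\otimes\dots\otimes e_{i_r}.$$
In particular $e\,\iota_{q_{\rm acc}}=0$. By Lemma~\ref{LemFun}, the following holds for each $\sigma$ and all $i,j\in J$:
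\begin{itemize}
\item if $\sigma(i)=j$, then $e_is_\sigma=e_jt_\sigma$;
\item if $i$ is not in the domain of $\sigma$, then $e_is_\sigma=0$;
\item if $j$ is not in the range of $\sigma$, then $e_jt_\sigma=0$.
\end{itemize}
Consider a transition $\tau$ from $q$ to $q'$. By the second property, $e\,\iota_qs_\tau$ is a sum over the $\tau$-edges with source in $\Delta$. By the third, $e\,\iota_{q'}t_\tau$ is a sum over the $\tau$-edges with target in $\Delta$. These are the same edges, and by the first property the terms agree. Hence $e\partial$ vanishes on $E_\tau$. On $O^{\otimes r}$ only the term of $c_0$ survives. We conclude that
$$e\,\partial=u^{\otimes r}\chi.$$
The left-hand side vanishes on $\partial^{-1}(\operatorname{im}\iota_{q_{\rm acc}})$ and $u^{\otimes r}$ is a monomorphism. Hence $H_\fm(f)=0$.
\end{proof}

\section{Effective classes of tensor categories}\label{SecEff}

\subsection{Algebraicity}

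\begin{theorem}\label{ThmAlg}
Let $\mT$ be a consistent effective theory. If a tensor category $\bT$ admits a tensor functor to every model of $\mT$, then $\bT$ is algebraic.
\end{theorem}
\begin{proof}
Assume that $f$ is a transcendental endomorphism in $\bT$, and let $S$ be the set of machines with $H_\fm(f)\ne0$. By Theorem~\ref{ThmSim}, $S$ contains $\Acc$ and is disjoint from $\Rej$. So $S$ is not decidable.

Let $\Sigma(x)$ consist of $\phi_\fm(x)$ for $\fm\in S$ and $\neg\phi_\fm(x)$ for $\fm\notin S$. It is realised in every model of $\mT$, by the image of $f$. Take $\psi$ as in \ref{OTT}. For each $\fm$, the theory $\mT$ proves exactly one of $\forall x(\psi\to\phi_\fm)$ and $\forall x(\psi\to\neg\phi_\fm)$, according to whether $\fm\in S$. Searching for a proof thus decides $S$, a contradiction.
\end{proof}

The second part of the following corollary completes the proof of Theorem~\ref{ThmA}(1).

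\begin{corollary}\leavevmode
\begin{enumerate}
\item If $\ba$ is computable and $\gamma\in\HK(\ba)$ is a decidable set of tests, then $\bT_\gamma$ is algebraic.
\item Every computable tensor category $\bT$ is algebraic.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), add to $\mT(\ba)$ the outcome of each test as prescribed by $\gamma$, and use Theorem~\ref{ThmCo}(1). For (2), use the theory $\mT(\bT)$ and the fact that faithful linear monoidal functors between tensor categories are exact, see \cite[Theorem~2.4.1]{CEOP}.
\end{proof}

\begin{example}\label{ExSharp}
Over $\mathbb{Q}$, Deligne's categories $\Rep\,GL_{1/2-n}$, $n\in\mN$, are computable semisimple tensor categories, see \cite[\S10]{De2}. As in \cite[2.19]{De1}, take their direct limit along the functors which send each generator to the direct sum of $\unit$ and the next generator. The limit is a computable tensor category in which $\Hom(\unit,V)$ is infinite-dimensional for the first generator $V$. After any extension of scalars it is still a tensor category, and so its own abelian envelope.
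\end{example}

The endomorphism algebras in this example are locally finite. Over $\mathbb{Q}$ this is always so, by a positivity argument familiar from Puczy\l owski's work on nil tensor squares.

\begin{prop}
Let $\bT$ be an algebraic tensor category whose scalars can be ordered. Then every finitely generated subalgebra of an endomorphism algebra in $\bT$ is finite-dimensional.
\end{prop}
\begin{proof}
Let $a_0=\id,a_1,\dots,a_n\in\End(X)$. By \ref{Degree} and adjunction, $\End(X)\otimes\End(X)$ embeds in $\End(X\otimes X)$. Hence $b=\sum_ia_i\otimes a_i$ is algebraic, and all its powers lie in $B\otimes B$ for a finite-dimensional subspace $B\subset\End(X)$. We have $b^l=\sum_ww\otimes w$, summed over the words of length $l$ in the $a_i$. If a linear functional $\lambda$ vanishes on $B$, then $\sum_w\lambda(w)^2=0$, so it vanishes on each $w$. Thus $B$ contains all words.
\end{proof}

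We do not know whether this holds for arbitrary scalars. We also do not know whether a tensor category which is universal for finitely many generators and relations must have finite length.

\subsection{Failure of approximation}
A \textbf{definable endomorphism} for a theory $\mT$ is a formula which singles out, in each model, an endomorphism up to isomorphism.

\begin{prop}\label{PropFake}
Let $\mT$ be an effective theory with a definable endomorphism $f$ which is transcendental in at least one model. There is a machine $\fn$ for which $\mT\cup\{\phi_\fn(f)\}$ is consistent and each of its models $\bT$ has the following properties.
\begin{enumerate}
\item The tensor category $\bT$ is not approximable.
\item We have $H_\fm(f)=\unit$ for all $\fm\in\Acc$, and $H_\fm(f)=0$ for all $\fm\in\Rej$.
\end{enumerate}
\end{prop}
\begin{proof}
The machines $\fm$ for which $\mT$ proves $\neg\phi_\fm(f)$ form a c.e.\ set. By the assumption and Theorem~\ref{ThmSim}(2), this set lies in the complement of $\Acc$. That complement is not c.e., so there is $\fn\notin\Acc$ for which $\mT\cup\{\phi_\fn(f)\}$ has a model.

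Let $\bT$ be any such model. By Theorem~\ref{ThmSim}(4), every endomorphism satisfying $\phi_\fn$ is transcendental. So (2) follows from Theorem~\ref{ThmSim}(2) and (3). If there is a tensor functor from $\bT$ to an ultraproduct of tensor categories $\bT_i$, then $\exists x\,\phi_\fn(x)$ holds in the ultraproduct. By \L o\'s's theorem it holds in some $\bT_i$, which is then not algebraic.
\end{proof}

\begin{corollary}\label{CorNonApp}
In every characteristic there is a symmetric tensor category with no tensor functor to any ultraproduct of Hom-finite tensor categories.
\end{corollary}
\begin{proof}
Take the theory of symmetric tensor categories of the given characteristic with a distinguished endomorphism. Jordan blocks of increasing size give a transcendental endomorphism in an ultrapower of the category of finite-dimensional vector spaces.
\end{proof}

\part{Local abelian envelopes}\label{Part2}

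\section{The dichotomy}\label{SecDich}

\subsection{Spaces of homological kernels}
Let $\ba$ be a computable rigid monoidal category and $\mT$ an effective theory containing $\mT(\ba)$. Denote by $\HK(\mT)\subset\HK(\ba)$ the set of homological kernels of its models. By the compactness theorem, it is the Stone space of the c.e.\ Boolean algebra of conditions modulo equivalence in $\mT$.

Algebraic tensor categories are approximable, so the two cases of Theorem~\ref{ThmB} exclude one another. That theorem is therefore the case $\mT=\mT(\ba)$ of the following.

\begin{theorem}\label{ThmDich}
Assume that $\bT_\gamma$ is not algebraic for some $\gamma\in\HK(\mT)$. Then $\HK(\mT)$ has a closed and open subset $\Omega$ which is computably homeomorphic to $S(\PA)$ and contains no homological kernel with an approximable envelope.
\end{theorem}

For the proof we need to transport an endomorphism from one envelope to all others. The following construction and lemma apply to any rigid monoidal category.

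\subsubsection{}\label{DefNat}
Let $\rho$ be a triple of morphisms $g:B\to C$ and $h_1,h_2:B\to A$ in $\ba$. For a realisation $\theta$, let $\Gamma\subset\theta(A)\oplus\theta(A)$ be the image of $\ker\theta(g)$ under $(\theta(h_1),\theta(h_2))$. Set
$$U=\pr_1(\Gamma),\qquad U'=\pr_2\big(\Gamma\cap(0\oplus\theta(A))\big).$$
If $\pr_2(\Gamma)\subset U$ and $U'\oplus0\subset\Gamma$, then $\Gamma/(U'\oplus U')$ is the graph of an endomorphism of $U/U'$, which we denote by $f_\rho(\theta)$. Otherwise we set $f_\rho(\theta)=\id_\unit$. This is a definable endomorphism. By \ref{Basics}, we have $F(f_\rho(\theta))\simeq f_\rho(F\circ\theta)$ for every tensor functor $F$.

\begin{lemma}\label{LemNat}
Every endomorphism in $\bT_\gamma$ is isomorphic to $f_\rho(\theta_\gamma)$ for some $\rho$.
\end{lemma}
\begin{proof}
By Theorem~\ref{ThmCo}(2), the underlying object is $U/U'$ for some $U'\subset U\subset\theta_\gamma(A)$. Apply the same result to the inverse image of the graph in $U\oplus U\subset\theta_\gamma(A\oplus A)$.
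\end{proof}

\begin{lemma}\label{LemCond}
Fix $\rho$. From a machine $\fm$ one can compute a condition $c_\fm$ such that a realisation $\theta$ satisfies $c_\fm$ if and only if $H_\fm(f_\rho(\theta))\ne0$.
\end{lemma}
\begin{proof}
By Theorems~\ref{ThmCo}(1) and \ref{ThmSim}(1), the truth of the sentence $\phi_\fm(f_\rho)$ in a model of $\mT(\ba)$ depends only on the homological kernel. So any model of this sentence is separated by a test from any model of its negation. By compactness, the sentence is equivalent in $\mT(\ba)$ to a condition. We find one by enumerating the consequences of $\mT(\ba)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDich}]
By Lemma~\ref{LemNat}, there is $\rho$ for which $f_\rho(\theta_\gamma)$ is transcendental. Then $f_\rho$ is transcendental in any model of $\mT$ of homological kernel $\gamma$. Take $\fn$ as in Proposition~\ref{PropFake}, and let $\Omega\subset\HK(\mT)$ be the non-empty subset defined by $c_\fn$.

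Let $\gamma'\in\Omega$. The endomorphism $f_\rho(\theta_{\gamma'})$ satisfies $\phi_\fn$, so the last step in the proof of Proposition~\ref{PropFake} shows that $\bT_{\gamma'}$ is not approximable.

The space $\Omega$ is the Stone space of the c.e.\ Boolean algebra of conditions modulo equivalence in $\mT\cup\{c_\fn\}$. By Proposition~\ref{PropFake}(2), the computable map $\fm\mapsto c_\fm$ sends $\Acc$ to $1$ and $\Rej$ to $0$ in this algebra. Hence the algebra is effectively inseparable, and we can apply \ref{PK}.
\end{proof}

\subsection{Envelopes over the base field}
The following implies Theorem~\ref{ThmA}(2).

\begin{theorem}\label{ThmBase}
Let $k$ be finite, or uncountable and algebraically closed. Let $\ba=k\otimes_{k_0}\ba_0$ for a computable rigid monoidal category $\ba_0$ over a subfield $k_0$. If $\HK_0(\ba)$ has cardinality less than $2^{\aleph_0}$, then $\bT_\gamma$ is algebraic for all $\gamma\in\HK_0(\ba)$.
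\end{theorem}
\begin{proof}
A finitely generated extension $k_1$ of $k_0$ is a computable field. The category $\ba_1=k_1\otimes_{k_0}\ba_0$ is computable too: to decide equality or linear dependence, we express the given morphisms in terms of independent morphisms of $\ba_0$ and use linear algebra over $k_1$.

If $k$ is finite, then $\ba$ is computable. Let $\mT$ be $\mT(\ba)$ together with the axiom that there are exactly $|k|$ scalars. Then $\HK(\mT)=\HK_0(\ba)$ and Theorem~\ref{ThmDich} applies.

Now let $k$ be uncountable and algebraically closed. Suppose that $f_\rho(\theta_\gamma)$ is transcendental for some $\gamma\in\HK_0(\ba)$ and some $\rho$. Choose $k_1\subset k$ as above so that $\rho$ belongs to $\ba_1$. Let $\mT_1$ be $\mT(\ba_1)$ together with the following axioms:
\begin{itemize}
\item the field of scalars is algebraically closed;
\item morphisms of $\ba_1$ which are independent over $k_1$ have images independent over the scalars.
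\end{itemize}
This theory is effective, and the restriction of $\theta_\gamma$ is a model in which $f_\rho$ is transcendental. By Theorem~\ref{ThmDich}, the set $\HK(\mT_1)$ has cardinality $2^{\aleph_0}$.

By the L\"owenheim--Skolem theorem, each element of $\HK(\mT_1)$ comes from a model whose field of scalars has cardinality $|k|$. This field is isomorphic to $k$ over the countable field $k_1$. The model therefore extends to a $k$-linear monoidal functor from $\ba$ to a tensor category with scalars $k$, and the extension is faithful by the second axiom. So every element of $\HK(\mT_1)$ is the restriction of an element of $\HK_0(\ba)$, a contradiction.
\end{proof}

\begin{example}
Let $\ba$ be as in the theorem, and suppose that it has an endomorphism which is transcendental over $k$. Then $\HK_0(\ba)$ is empty or has at least $2^{\aleph_0}$ elements. This applies to the free rigid symmetric category $\mathcal{EN}_k(\Delta)$ on one endomorphism from \cite[Appendix~A]{Co2}, for every computable sequence of traces $\Delta$.
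\end{example}

\section{Brauer categories in prime characteristic}\label{SecBrauer}
In this section $k$ has characteristic $p>0$, $\delta\in\mF_p$, and $\ba$ is $\OB_k(\delta)$ or $\Br_k(\delta)$. These are the free additive rigid symmetric categories on an object $V$ of dimension $\delta$, which in the second case carries a symmetric self-duality, see \cite[\S\S9--10]{De2}. Their bases of diagrams show that they are computable whenever $k$ is. Theorem~\ref{ThmC} will be deduced from the following.

\begin{theorem}\label{ThmTrans}
There are realisations $\theta_1,\theta_2,\dots$ of $\ba$ with pre-Tannakian envelopes, such that the envelope of any non-principal ultraproduct of the $\theta_n$ is not algebraic.
\end{theorem}

The issue is to find an endomorphism of large degree which lies in the envelope, and not merely in the target of a realisation. We will construct it from the action of a fixed symmetric group $S_m$ on $V^{\otimes m}$.

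\subsection{A family of objects in \texorpdfstring{$\Ver_{p^3}$}{Ver}}

\subsubsection{}\label{Ver}
Fix an uncountable algebraically closed field $\mK\supset k$, and let $\bV=\Ver_{p^3}$ over $\mK$. Let $T_i$ be the indecomposable tilting module of $SL_2$ of highest weight $i$. By \cite{BEO,Co1}, $\bV$ is a finite symmetric tensor category. It contains, as a full symmetric monoidal subcategory, the category of tilting modules modulo the morphisms which factor through sums of $T_i$ with $i\ge p^3-1$. The $T_i$ with $p^2-1\le i\le p^3-2$ are its indecomposable projective objects, and the morphisms between them are the same as in $\Rep\,SL_2$.

Let $G$ be the direct sum of these projective objects and set $\omega=\Hom(G,-)$. This functor is exact and faithful, and $\dim\omega(Z)$ is the length $\ell(Z)$ of $Z$.

By \cite[Proposition~4.1]{CFNO}, and by \cite[Theorem~9.2.1]{CEO} for $p=2$, the category $\bV$ is \emph{maximally nilpotent}. This means:
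\begin{enumerate}
\item[(MN1)] For a simple object $L\not\simeq\unit$, we have $\Sym^jL=0$ for some $j>0$.
\item[(MN2)] For a non-split monomorphism $\unit\to Z$, the induced $\unit\to\Sym^jZ$ is zero for some $j>0$.
\end{enumerate}
The next lemma is a simple instance of the commutative algebra developed in \cite{CEO}.

\begin{lemma}\label{LemSym}
For $Z\in\bV$, the sequence $\ell(\Sym^mZ)$ is bounded if and only if $\dim\Hom(Z,\unit)\le1$.
\end{lemma}
\begin{proof}
Let $Z'$ be the intersection of the kernels of all morphisms $Z\to\unit$, so that $Z/Z'\simeq\unit^r$ with $r=\dim\Hom(Z,\unit)$. If $r\ge2$, the quotient $\Sym^m(\unit^r)$ of $\Sym^mZ$ has length at least $m+1$.

We claim that the ideal $\mathcal J\subset\Sym\, Z$ generated by $Z'$ is nilpotent, and use induction on $\ell(Z')$. Take a simple subobject $L\subset Z'$. If $L\simeq\unit$, its inclusion in $Z$ is not split. So by (MN1) or (MN2), $L$ generates a nilpotent ideal. The quotient by this ideal is $\Sym(Z/L)$, and $(Z/L)'=Z'/L$. This proves the claim.

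Each $\mathcal J^j/\mathcal J^{j+1}$ is a graded quotient of $(Z')^{\otimes j}\otimes\Sym(\unit^r)$. If $r\le1$, its graded pieces therefore have bounded length.
\end{proof}

\subsubsection{}\label{Family}
Let $P=T_{p^2+p}$, which is projective in $\bV$. By Donkin's tensor product formula \cite[II.E.9]{Ja}, we have $P\simeq T_p\otimes T_p^{(1)}$ as $SL_2$-modules, where $(1)$ is the Frobenius twist. The Weyl factors of $T_p$ have highest weights $p$ and $p-2$, so $\End(T_p)$ is the algebra of dual numbers. Multiplying characters shows that the Weyl factors of $P$ have the four distinct highest weights $p^2\pm p$ and $p^2\pm p-2$, each occurring once. Hence $\dim\End(P)=4$ and
$$\End(P)=\End(T_p)\otimes\End(T_p^{(1)})=\mK[x,y]/(x^2,y^2).$$
We choose $x$ and $y$ defined over $\mF_p$. For $\lambda\in\mK$, set
$$X_\lambda=\coker(x-\lambda y:P\to P)\;\in\;\bV.$$
Then $\Hom(P,X_\lambda)\simeq\mK[y]/(y^2)$, and $\Hom(X_\mu,X_\lambda)$ is the kernel of $(\lambda-\mu)y$ on this space. Consequently
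\begin{equation}\label{HomDim}
\dim\Hom(X_\mu\otimes X_\lambda^\ast,\unit)=\dim\Hom(X_\mu,X_\lambda)=\begin{cases}2&\mbox{if }\mu=\lambda,\\1&\mbox{if }\mu\ne\lambda.\end{cases}
\end{equation}

\subsection{A natural pencil}
A \textbf{pencil} is a pair of parallel morphisms $\alpha,\beta:R\to S$.

\subsubsection{}\label{Pencil}
For $m\ge1$, the space $\omega(P^{\otimes m})$ carries an action of $S_m$, and operators $x_j,y_j$ coming from the $j$-th tensor factor. The tilting modules and the ideal in \ref{Ver} are defined over $\mF_p$. Hence $\omega(P^{\otimes m})=\mK\otimes_{\mF_p}M$ for an $\mF_pS_m$-module $M$ which is stable under all $x_j$ and $y_j$.

Let $Z$ be an object of any symmetric tensor category of characteristic $p$. We let $S_m$ act diagonally on $M\otimes_{\mF_p}Z^{\otimes m}$ and denote by $\pi$ the projection onto the coinvariants. This gives a pencil
$$\Pi_m(Z):\qquad\alpha=\pi\circ(y_1\otimes\id),\quad\beta=\pi\circ(x_1\otimes\id)\;:\;M\otimes Z^{\otimes m}\to(M\otimes Z^{\otimes m})_{S_m}.$$
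Its formation commutes with symmetric tensor functors.

\begin{lemma}\label{LemJump}
There are $m\ge1$ and distinct $\lambda_1,\lambda_2,\ldots\in\mK$ such that, for each $\lambda=\lambda_i$, the pencil $\Pi_m(X_\lambda^\ast)$ satisfies
$$\ell\big(\coker(\beta-\lambda\alpha)\big)\;>\;\ell\big(\coker(\beta-(\lambda+1)\alpha)\big).$$
\end{lemma}
\begin{proof}
Let $Z\in\bV$ and $\mu\in\mK$. The space $\omega(X_\mu^{\otimes m})$ is the quotient of $\omega(P^{\otimes m})$ by the images of the operators $x_j-\mu y_j$, and these operators are conjugate under $S_m$. So for $\Pi_m(Z)$ we have
$$\coker(\beta-\mu\alpha)\simeq\big(\omega(X_\mu^{\otimes m})\otimes Z^{\otimes m}\big)_{S_m}.$$
This is the image of $N=(X_\mu^{\otimes m}\boxtimes Z^{\otimes m})_{S_m}\in\bV\boxtimes\bV$ under the exact functor $\omega\boxtimes\id$, which preserves lengths. The tensor product $\bV\boxtimes\bV\to\bV$ is exact and faithful, and it sends $N$ to $\Sym^m(X_\mu\otimes Z)$. If $C$ is the largest length of a tensor product of two simple objects of $\bV$, then
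$$\ell(N)\;\le\;\ell\big(\Sym^m(X_\mu\otimes Z)\big)\;\le\;C\,\ell(N).$$

Now take $Z=X_\lambda^\ast$. By Lemma~\ref{LemSym} and \eqref{HomDim}, the length of $\coker(\beta-\mu\alpha)$ is an unbounded function of $m$ for $\mu=\lambda$, and a bounded one for $\mu=\lambda+1$. So for each $\lambda$ the desired inequality holds for some $m$. Since $\mK$ is uncountable, one value of $m$ serves infinitely many $\lambda$.
\end{proof}

\subsubsection{}\label{Reg}
To pass from a pencil to an endomorphism we use the sequences of Wong \cite{Wo}. For a pencil $\alpha,\beta:R\to S$ in an abelian category, define subobjects of $R$ by
$$U_0=R,\quad U_{j+1}=\beta^{-1}(\alpha U_j),\qquad W_0=0,\quad W_{j+1}=\alpha^{-1}(\beta W_j).$$
Fix $D\in\mN$ and set $U=U_D$ and $U'=U_D\cap W_D$. Assume that $\beta U\subset\alpha U$, that $\beta U'\subset\alpha U'$, and that $\alpha$ induces an isomorphism $U/U'\to\alpha U/\alpha U'$. We then say that the \textbf{$D$-regular part} of the pencil exists, and we define it as $\alpha^{-1}\beta\in\End(U/U')$.

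For fixed $D$ this construction is first-order. It commutes with faithful exact functors, and such functors reflect its existence.

\begin{lemma}\label{LemKron}
Consider a pencil of finite-dimensional $\mK$-vector spaces which is a direct sum of pencils whose sources have dimension at most $D$. Then its $D$-regular part exists. If on some direct summand $\dim\coker(\beta-\lambda\alpha)>\dim\coker(\beta-\mu\alpha)$ for some $\mu$, then $\lambda$ is an eigenvalue of the $D$-regular part.
\end{lemma}
\begin{proof}
We may assume that the pencil is indecomposable, with $\dim R\le D$. Kronecker's classification leaves four cases.
\begin{itemize}
\item $\alpha=\id$ and $\beta$ is a Jordan block. Then $U=R$ and $W_D=0$, and the regular part is $\beta$.
\item $\beta=\id$ and $\alpha$ is a nilpotent Jordan block. Then $U_j=\alpha^jR$, so $U=0$.
\item $\alpha$ and $\beta$ are the inclusions $\mK^n\to\mK^{n+1}$ of the first and of the last $n$ coordinates. Then $\dim U_j=n-j$ for $j\le n$, so $U=0$.
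\item $\alpha$ and $\beta$ are the projections $\mK^{n+1}\to\mK^n$ onto the first and onto the last $n$ coordinates. Then $U_j=R$, and $\dim W_j=j$ for $j\le n+1$. So $U=U'=R$ and $\alpha U'=S$.
\end{itemize}
Thus the regular part always exists. The dimension of $\coker(\beta-\mu\alpha)$ depends on $\mu$ only in the first case, where it is non-zero precisely at the eigenvalue.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{ThmTrans}]
We adapt Deligne's ultraproduct construction, which is also used in \cite[\S6.2]{Co2}. Take $m$ and $\lambda_i$ as in Lemma~\ref{LemJump}. For $n,N\ge1$, set
$$Z_{n,N}=\bigoplus_{i=1}^n\big(X_{\lambda_i}\oplus X_{\lambda_i}^\ast\big)\;\oplus\;\mK^N\quad\in\;\bV\boxtimes\Rep_{\mK}S_N,$$
with $\mK^N$ the permutation representation. The hyperbolic forms on the first $n$ summands and the standard form on $\mK^N$ give a symmetric self-duality. Dimensions in $\bV$ belong to $\mF_p$, by \cite[Lemma~2.2]{EHO}. So for fixed $n$ we have $\dim Z_{n,N}=\delta$ for all $N$ in some residue class modulo $p$. Take a non-principal ultraproduct over these $N$, and let $\theta_n$ be the symmetric monoidal functor which sends $V$ to $(Z_{n,N})_N$.

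Distinct diagrams with a given source and target and with $r$ strands have linearly independent values on $\mK^N$ when $N\ge r$. These values are components of their values on $Z_{n,N}$. Hence the images of the diagrams under $\theta_n$ are linearly independent over the scalars of the ultraproduct. In particular, $\theta_n$ is a realisation.

For fixed $r$, the length of the $S_N$-module $(\mK^N)^{\otimes r}$ is bounded independently of $N$. This is the finiteness result behind Deligne's construction, see \cite[\S3]{Ha}. So every $\theta_n(A)$ has finite length. Tensor functors do not decrease lengths, so Theorem~\ref{ThmCo} shows that the envelope of $\theta_n$ is pre-Tannakian.

Next we study $\Pi_m(Z_{n,N})$. After forgetting the action of $S_N$, we can write $Z_{n,N}=\bigoplus_{a\in\Lambda}Y_a$, where each $Y_a$ is some $X_{\lambda_i}$, some $X_{\lambda_i}^\ast$, or $\unit$. The pencil splits into summands indexed by the $S_m$-orbits on $\Lambda^m$. The source of each summand has length at most
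$$D=m!\cdot\dim M\cdot\ell\big((P\oplus P^\ast\oplus\unit)^{\otimes m}\big),$$
which is independent of $n$ and $N$. The orbits with one element contribute the pencils $\Pi_m(Y_a)$, and these include $\Pi_m(X_{\lambda_i}^\ast)$ for $i\le n$. We apply $\omega$ and use Lemmata~\ref{LemJump} and~\ref{LemKron}. It follows that the $D$-regular part of $\Pi_m(Z_{n,N})$ exists and that $\lambda_1,\dots,\lambda_n$ are roots of its minimal polynomial. So its degree is at least $n$.

Finally, let $\theta$ be a non-principal ultraproduct of the $\theta_n$, and let $\gamma$ be its homological kernel. By \L o\'s's theorem, applied twice, the $D$-regular part of $\Pi_m(\theta(V))$ exists and is transcendental. This pencil is the image of $\Pi_m(\theta_\gamma(V))$ under a tensor functor. By \ref{Reg} and \ref{Degree}, the $D$-regular part of $\Pi_m(\theta_\gamma(V))$ exists and is a transcendental endomorphism in $\bT_\gamma$.
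\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Part (1) follows from Theorems~\ref{ThmB} and~\ref{ThmTrans}.

For part (2), take $\theta_n$ and $\theta$ as above. By Lemma~\ref{LemNat}, there is $\rho$ for which $f_\rho(\theta)$ is transcendental. By \L o\'s's theorem, the degrees of $f_\rho(\theta_n)$ are unbounded. Consider the conditions $c_\fm$ of Lemma~\ref{LemCond}. If $\fm$ accepts, then $c_\fm$ is satisfied by the pre-Tannakian envelope of some $\theta_n$, by Theorem~\ref{ThmSim}(2). If $\fm$ does not accept, then no pre-Tannakian envelope satisfies $c_\fm$, by Theorem~\ref{ThmSim}(4). So $\neg c_\fm$ holds in all pre-Tannakian envelopes if and only if $\fm\notin\Acc$. Since the complement of $\Acc$ is not c.e., both assertions follow.
\end{proof}

\begin{remark}
If $k$ is uncountable and algebraically closed of characteristic $p$, then $\ba$ has local abelian envelopes \emph{with scalars $k$} which are not approximable. Indeed, let $\ba_1$ be the same Brauer category over $\mF_p$. The realisation $\theta$ of $\ba_1$ constructed above is a model of the theory $\mT_1$ in the proof of Theorem~\ref{ThmBase}. Theorem~\ref{ThmDich} gives $\gamma\in\HK(\mT_1)$ for which $\bT_\gamma$ is not approximable. As in that proof, $\gamma$ is the restriction of some $\gamma'\in\HK_0(\ba)$. There is then a tensor functor $\bT_\gamma\to\bT_{\gamma'}$, so $\bT_{\gamma'}$ is not approximable either.
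\end{remark}

\begin{thebibliography}{CFNO}

\bibitem[BK]{BK} L.~Barbieri-Viale, B.~Kahn: A universal rigid abelian tensor category. arXiv:2111.11217.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik: New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023), no. 1, 105--200.

\bibitem[Co1]{Co1} K.~Coulembier: Monoidal abelian envelopes. Compos. Math. 157 (2021), no. 7, 1584--1609.

\bibitem[Co2]{Co2} K.~Coulembier: Homological kernels of monoidal functors. Selecta Math. (N.S.) 29 (2023). Numbering as in the arXiv version.

\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik: Incompressible tensor categories. Adv. Math. 457 (2024).

\bibitem[CEOP]{CEOP} K.~Coulembier, P.~Etingof, V.~Ostrik, B.~Pauwels: Monoidal abelian envelopes with a quotient property. arXiv:2103.00094.

\bibitem[CF]{CF} K.~Coulembier, J.~Flake: Towards higher Frobenius functors for symmetric tensor categories. Selecta Math. (N.S.).

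\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton, V.~Ostrik: Maximal nilpotence for higher Verlinde categories. arXiv:2611.14810.

\bibitem[CS]{CS} K.~Coulembier, A.~Snowden: The second Delannoy category. arXiv:2601.15574.

\bibitem[De1]{De1} P.~Deligne: Cat\'egories tannakiennes. The Grothendieck Festschrift, Vol. II, 111--195, Birkh\"auser, 1990.

\bibitem[De2]{De2} P.~Deligne: La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. Algebraic groups and homogeneous spaces, 209--273, Tata Inst. Fund. Res., 2007.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich, V.~Serganova: Deligne categories and the limit of categories $Rep(GL(m|n))$. Int. Math. Res. Not. IMRN 2020, no. 15, 4602--4666.

\bibitem[EHO]{EHO} P.~Etingof, N.~Harman, V.~Ostrik: $p$-adic dimensions in symmetric tensor categories in characteristic $p$. Quantum Topol. 9 (2018), no. 1, 119--140.

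\bibitem[Ha]{Ha} N.~Harman: Stability and periodicity in the modular representation theory of symmetric groups. arXiv:1509.06414.

\bibitem[Ho]{Ho} W.~Hodges: Model theory. Cambridge University Press, 1993.

\bibitem[Ja]{Ja} J.C.~Jantzen: Representations of algebraic groups. Second edition, American Mathematical Society, 2003.

\bibitem[Ka]{Ka} B.~Kahn: Universal rigid abelian tensor categories and Schur finiteness. arXiv:2203.03572.

\bibitem[KS]{KS} O.~Kharlampovich, M.~Sapir: Algorithmic problems in varieties. Internat. J. Algebra Comput. 5 (1995), 379--602.

\bibitem[Mc]{Mc} J.C.C.~McKinsey: The decision problem for some classes of sentences without quantifiers. J. Symbolic Logic 8 (1943), 61--76.

\bibitem[Mi]{Mi} M.~Minsky: Computation: finite and infinite machines. Prentice-Hall, 1967.

\bibitem[Ni]{Ni} A.~Nies: Effectively dense Boolean algebras and their applications. Trans. Amer. Math. Soc. 352 (2000), 4989--5012.

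\bibitem[PK]{PK} M.B.~Pour-El, S.~Kripke: Deduction-preserving ``recursive isomorphisms'' between theories. Fund. Math. 61 (1967), 141--163.

\bibitem[Ro]{Ro} H.~Rogers: Theory of recursive functions and effective computability. McGraw-Hill, 1967.

\bibitem[Te]{Te} S.~Tennenbaum: Non-archimedean models for arithmetic. Notices Amer. Math. Soc. 6 (1959), 270.

\bibitem[Wo]{Wo} K.-T.~Wong: The eigenvalue problem $\lambda Tx+Sx$. J. Differential Equations 16 (1974), 270--280.

\end{thebibliography}
\end{document}
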